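\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{Geometric cycles for $\SO(p,q)$ and Pell's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Tshishiku's theorem that the special orthogonal group of an integral lattice of signature $(p,q)$, with $1\le p\le q$ and $p+q\ge3$, has infinite virtual $p$-th Betti number. We pair hyperplane cycles with a torus built from $p$ Pell equations. At an explicit congruence level the resulting intersection matrix is diagonal.
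\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem of Tshishiku \cite[Thm.\ 1]{tshishiku}.

\begin{thm}\label{thm:main}
Let $\Lam$ be a lattice with a nondegenerate integral symmetric bilinear form of signature $(p,q)$, where $1\le p\le q$ and $p+q\ge3$. Write $\SO(\Lam)$ for its group of isometries of determinant $1$. Then for each $n\ge1$, some finite-index subgroup $\Ga<\SO(\Lam)$ satisfies $\dim H^p(\Ga;\Q)\ge n$.
\end{thm}

We begin with some comments on the statement and on earlier work.

We do not assume that $\Lam$ is unimodular, and we put no condition on the $\Q$-rank. One argument covers all cases, including $p=1$ and the cases in which $\SO(\Lam)$ is cocompact. The group $\Ga$ is a congruence subgroup whose level is written down in \S\ref{sec:level}. Theorem \ref{thm:main} is the arithmetic input for the characteristic classes of manifold bundles constructed in \cite{tshishiku}, and we refer there for these applications.

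The method of detecting cohomology by intersecting two totally geodesic cycles is due to Millson \cite{millson} and Millson--Raghunathan \cite{MR}. Avramidi--Nguyen-Phan \cite{ANP} applied it to flat tori for $\SL_m(\Z)$. Tshishiku pairs a flat torus with a ``hyperplane'' cycle coming from $\SO(p,q-1)$, and we use the same two kinds of cycle. His proof gets the torus from a theorem of Prasad--Raghunathan, passes to covers in which the cycles are embedded, and indexes their intersections by double cosets. It then factors these cosets over $\Q$, and removes intersections of the wrong sign with spinor norms over local fields. Independent classes come from perturbing a real arrangement of flats and hyperplanes to a rational one. None of these steps is needed here.

Studenmund--Tshishiku \cite{ST} replace the last step by a counting argument of Xue \cite{xue} for translates under a deck group. For even unimodular forms of signature $(2m,2m)$ this gives polynomial growth of Betti numbers, which is more than we prove, but it takes a nonzero cycle as input. Related nonvanishing theorems have been proved with the theta correspondence; see Li \cite{li} and Funke--Millson \cite{FM}.

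\vspace{.1in}
{\bf About the proof of Theorem \ref{thm:main}.} We choose $p$ mutually orthogonal rational planes $U_1,\dots,U_p$ of signature $(1,1)$ that contain no nonzero rational isotropic vector. They determine a flat $F$ in the symmetric space, and $F$ closes up to a torus by Pell's equation. For a vector $\mu$, let $Q_i(\mu)$ be the value of the quadratic form on the projection of $\mu$ to $U_i$. The main observation is that if the hyperplane of $\mu$ meets $F$, then
\[\mu\cdot\mu\le Q_i(\mu)\le0\qquad\text{for every }i.\]
On an orbit of a congruence subgroup of level $N$, the number $\mu\cdot\mu$ is constant and the integer $Q_i(\mu)$ is constant modulo $N$. For large $N$, then, the congruence determines $Q_i(\mu)$ exactly. This makes the off-diagonal intersections empty. It also reduces the signs of the diagonal intersections to a question about one binary form, which is settled by factoring $y^2-1$.

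Several ingredients are borrowed. Hyperplane cycles indexed by vectors with a congruence condition are the special cycles of Kudla--Millson \cite{KM}. Their pairing with cycles from anisotropic tori, including products of tori of real quadratic fields, is studied by Branchereau \cite{branchereau} in connection with Hilbert modular forms. As in \cite{xue,ST}, our independent classes are translates of a single class. Lemma \ref{lem:sign} is an elementary rank-two substitute for the spinor norm argument of \cite[\S4]{MR}. Our contribution is the use of the displayed inequality in place of the analysis of double cosets.

Besides basic intersection theory, the proof uses two classical facts.
\begin{itemize}
\item (Pell's equation, \cite[\S7.8]{NZM}.) If a positive integer $D$ is not a square, then $u^2-Dv^2=1$ has a solution in positive integers.
\item (Minkowski's lemma, \cite{minkowski}.) For $N\ge3$, the kernel of $\GL_m(\Z)\to\GL_m(\Z/N\Z)$ is torsion-free.
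\end{itemize}

\vspace{.1in}
{\bf Section outline.} In \S\ref{sec:cycles} we set up hyperplane cycles and their intersection numbers; this material is standard. In \S\ref{sec:proof} we choose the torus and the level, and prove Theorem \ref{thm:main}.

\section{Cohomology of orthogonal groups: hyperplane cycles}\label{sec:cycles}

Set $V=\Lam\otimes\R$, and let $G$ be the identity component of $\SO(V)$. By diagonalizing the form over $\Q$ and clearing denominators, we can find an orthogonal basis $e_1,\dots,e_p,f_1,\dots,f_q$ of $V$ contained in $\Lam$, with
\[e_i\cdot e_i=a_i>0,\qquad f_j\cdot f_j=-b_j<0.\]
Let $L\subset\Lam$ be the $\Z$-span of this basis, and let $\Ga_L=\{\ga\in G:\ga L=L\}$. The basis is arbitrary in this section; we will specialize it in \S\ref{sec:flat}.

\subsection{Hyperplanes in the symmetric space.}
The symmetric space $X$ of $G$ is the space of positive definite $p$-dimensional subspaces $P\subset V$. The group $G$ acts on it transitively with compact stabilizers, and hence properly. Each $P\in X$ has a unique basis of the form
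\[w_i(P)=e_i+\sum_{j=1}^q t_{ij}f_j\qquad(1\le i\le p).\]
The coordinates $t_{ij}$ identify $X$ with the set of linear maps $\langle e_1,\dots,e_p\rangle\to\langle f_1,\dots,f_q\rangle$ of operator norm less than $1$, where both spaces carry the norm $|v\cdot v|^{1/2}$. In particular $X$ is a convex open subset of $\R^{pq}$.

For $\mu\in V$ with $\mu\cdot\mu<0$, define
\[\phi_\mu:X\to\R^p,\qquad \phi_\mu(P)=\big(\mu\cdot w_1(P),\dots,\mu\cdot w_p(P)\big).\]
This map is affine in the $t_{ij}$. It is a submersion because $\mu\cdot f_j\ne0$ for some $j$. So the \emph{hyperplane}
\[H_\mu=\phi_\mu^{-1}(0)=\{P\in X:P\perp\mu\}\]
is a closed submanifold of codimension $p$, and $d\phi_\mu$ orients its normal bundle.

These normal orientations are respected by $G$. Indeed, for $\ga\in G$ we have $\phi_{\ga\mu}(\ga P)=J\,\phi_\mu(P)$, where $J=J(\ga,P)$ is the matrix expressing the basis $(w_i(\ga P))$ of $\ga P$ in terms of the basis $(\ga w_i(P))$. Since $G$ is connected, $\det J>0$.

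\subsection{Intersection numbers.}
Let $\Ga<\Ga_L$ be torsion-free. It acts freely and properly on $X$, preserving orientation, so $Y=\Ga\bs X$ is an oriented manifold with $H^*(Y;\Q)\cong H^*(\Ga;\Q)$.

Recall that a proper immersion $Z\to Y$ of codimension $p$ with oriented normal bundle defines a class in Borel--Moore homology, and so a Poincar\'e dual class in $H^p(Y;\Q)$. If $T\to Y$ is a smooth map from a closed oriented $p$-manifold that is transverse to $Z\to Y$, then the value of this class on $[T]$ is the signed count of the points of the fiber product $T\times_YZ$. Neither map has to be injective.

Fix $\la\in L$ with $\la\cdot\la<0$, and define
\[\widetilde Z_\la=\{(\mu,P):\mu\in\Ga\la,\ P\in H_\mu\},\qquad Z_\la=\Ga\bs\widetilde Z_\la.\]
The map $Z_\la\to Y$ is an immersion with oriented normal bundle. To see that it is proper, it is enough to check that a compact set $C\subset X$ meets $H_\mu$ for only finitely many $\mu\in\Ga\la$. For $P\in X$, reversing the sign of the form on $P^\perp$ gives a Euclidean norm $\|\cdot\|_P$ on $V$, and these norms are uniformly equivalent for $P\in C$. If $P\in H_\mu$, then $\|\mu\|_P^2=-\mu\cdot\mu=-\la\cdot\la$. So the vectors $\mu$ in question form a bounded subset of $L$, which is finite.

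Let $c_\la\in H^p(Y;\Q)$ be the class dual to $Z_\la$. If $g\in\Ga_L$ normalizes $\Ga$, then $g$ acts on $Y$ and carries $Z_\la$ to $Z_{g\la}$, respecting normal orientations. Thus
\begin{equation}\label{eqn:equivariant}
g^*c_{g\la}=c_\la.
\end{equation}

Now let $F\subset X$ be an oriented $p$-dimensional submanifold that is transverse to $H_\mu$ for all $\mu\in\Ga\la$. Suppose $A<\Ga$ preserves $F$ and its orientation, and that $T=A\bs F$ is compact. Then $T\times_YZ_\la$ is the set of $A$-orbits of pairs $(\mu,P)$ with $\mu\in\Ga\la$ and $P\in F\cap H_\mu$. Summing over this finite set gives
\begin{equation}\label{eqn:count}
\langle c_\la,[T]\rangle=\sum_{(\mu,P)\bmod A}\sgn\det d_P(\phi_\mu|_F).
\end{equation}

\section{Flat cycles for $\Ga<\SO(\Lam)$}\label{sec:proof}

We now prove Theorem \ref{thm:main}. Fix $n\ge1$, and note that the hypotheses give $q\ge2$. We choose a flat in \S\ref{sec:flat} and a subgroup in \S\ref{sec:level}. The intersections are determined in \S\ref{sec:intersect}, and the proof is completed in \S\ref{sec:end}.

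\subsection{Choosing the flat.}\label{sec:flat}

\begin{lem}\label{lem:basis}
The orthogonal basis in $\Lam$ can be chosen so that no product $a_ib_j$ is a square.
\end{lem}

\begin{proof}
Start with any choice. Given $j<q$ and an integer $h\ge1$, replace $f_j,f_{j+1}$ by
\[f_j+hb_jf_{j+1},\qquad f_{j+1}-hb_{j+1}f_j.\]
The basis stays orthogonal, and both $b_j$ and $b_{j+1}$ get multiplied by $s(h)=1+h^2b_jb_{j+1}$.

Put $a=a_1\cdots a_p$. The numbers $s(a)$ and $s(2a)=4s(a)-3$ are not both squares, because $(2z-1)^2<4z^2-3<(2z)^2$ for $z\ge2$. Choose $h\in\{a,2a\}$ so that $s(h)$ is not a square. Since $s(h)$ is coprime to $ab_jb_{j+1}$, none of the new products $a_ib_js(h)$, $a_ib_{j+1}s(h)$ is a square. Doing this for $j=1,\dots,q-1$ in turn proves the lemma.
\end{proof}

Fix such a basis. For each $i,j$, choose positive integers $u,v$ with $u^2-a_ib_jv^2=1$, and define $\tau_{ij}$ by
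\[e_i\mapsto ue_i+a_ivf_j,\qquad f_j\mapsto b_jve_i+uf_j,\]
fixing the other basis vectors. In the basis $e_i/\sqrt{a_i},\,f_j/\sqrt{b_j}$ of the plane $\langle e_i,f_j\rangle$, this is the hyperbolic rotation
\[\begin{pmatrix}\cosh\theta_{ij}&\sinh\theta_{ij}\\ \sinh\theta_{ij}&\cosh\theta_{ij}\end{pmatrix},\qquad \sinh\theta_{ij}=v\sqrt{a_ib_j}>0.\]
Hence $\tau_{ij}\in\Ga_L$.

Our flat is
\[F=\big\{\langle e_1+t_1f_1,\dots,e_p+t_pf_p\rangle: b_it_i^2<a_i\text{ for all }i\big\}\subset X,\]
oriented by the coordinates $t_1,\dots,t_p$. The substitution $t_i=\sqrt{a_i/b_i}\,\tanh\sigma_i$ identifies $F$ with $\R^p$, and $\tau_{ii}$ acts on it by adding $\theta_{ii}$ to the coordinate $\sigma_i$. So $A_0=\langle\tau_{11},\dots,\tau_{pp}\rangle\cong\Z^p$ acts on $F$ as a lattice of translations.

For a vector $\mu=\sum x_ie_i+\sum y_jf_j$ and $1\le i\le p$, set
\[Q_i(\mu)=a_ix_i^2-b_iy_i^2.\]
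This is an integer when $\mu\in L$. We record two formulas:
\begin{align}
\mu\cdot\mu&=\sum_{i\le p}Q_i(\mu)-\sum_{j>p}b_jy_j^2,\label{eqn:norm}\\
\phi_\mu|_F&=\big(a_1x_1-b_1y_1t_1,\ \dots,\ a_px_p-b_py_pt_p\big).\label{eqn:phi}
\end{align}

\subsection{Choosing the subgroup.}\label{sec:level}
Set
\[\la=f_1+\dots+f_q,\qquad B=-\la\cdot\la=b_1+\dots+b_q.\]
Let $g$ be a positive power of $\tau_{12}$ whose parameter $\theta$ is large enough that $b_2\sinh^2\theta>b_1$. Since $g$ moves $f_2$ within $\langle e_1,f_2\rangle$ and fixes the other $f_j$, we have
\begin{equation}\label{eqn:translate}
Q_1(g^k\la)=b_2\sinh^2(k\theta)-b_1,\qquad\text{which is positive for }k\ne0.
\end{equation}
Put $d=a_1\cdots a_p\,b_1\cdots b_q$, and let $N$ be any integer such that
\begin{equation}\label{eqn:level}
8d\mid N\qquad\text{and}\qquad N>B+b_2\sinh^2\big((n-1)\theta\big).
\end{equation}
Define
\[\Ga=\ker\big[\Ga_L\to\GL(L/NL)\big].\]
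This group is normal of finite index in $\Ga_L$, and it is torsion-free by Minkowski's lemma.

It is also a finite-index subgroup of $\SO(\Lam)$. To see this, expand a vector of $\Lam$ in the orthogonal basis; integrality of the form gives $d\Lam\subset L$. For $\ga\in\Ga$ we get $(\ga-1)\Lam\subset (N/d)L\subset\Lam$, so $\Ga<\SO(\Lam)$. In the other direction, if $\ga\in G\cap\SO(\Lam)$ acts trivially on $\Lam/dN\Lam$, then $(\ga-1)L\subset dN\Lam\subset NL$, so $\ga\in\Ga$.

Finally, let $A=A_0\cap\Ga$. This has finite index in $A_0$, so $T=A\bs F$ is an oriented $p$-torus, and it defines a class $[T]\in H_p(Y;\Q)$ for $Y=\Ga\bs X$.

\subsection{Determining the intersections.}\label{sec:intersect}
The signs will be controlled by the following lemma.

\begin{lem}\label{lem:sign}
Let $a,b$ be positive integers. If $x,y\in\Z$ satisfy $ax^2-by^2=-b$ and $y\equiv1\pmod{8ab}$, then $y>0$.
\end{lem}

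\begin{proof}
Write $y=2m-1$, so that $m\equiv1\pmod{4ab}$. Then
\[(ax)^2=ab(y^2-1)=m\cdot 4ab(m-1).\]
The factors $m$ and $4ab(m-1)$ are coprime, so $|m|$ is an odd square. Thus $|m|\equiv1\equiv m\pmod4$, which forces $m>0$.
\end{proof}

\begin{prop}\label{prop:key}
Let $|k|<n$, and let $\mu=\sum x_ie_i+\sum y_jf_j$ belong to the orbit $\Ga g^k\la$. If $H_\mu$ meets $F$, then $k=0$ and $y_1,\dots,y_p>0$.
\end{prop}

\begin{proof}
By (\ref{eqn:phi}), at a point of $F\cap H_\mu$ we have $a_ix_i=b_iy_it_i$ for each $i\le p$. Squaring and using $b_it_i^2<a_i$ gives $Q_i(\mu)\le0$. So every term on the right side of (\ref{eqn:norm}) is nonpositive. These terms add up to $\mu\cdot\mu=-B$, and therefore
\begin{equation}\label{eqn:bound}
-B\le Q_i(\mu)\le0\qquad(1\le i\le p).
\end{equation}
On the other hand $\mu\equiv g^k\la\pmod{NL}$, so
\begin{equation}\label{eqn:congruence}
Q_i(\mu)\equiv Q_i(g^k\la)\pmod N\qquad(1\le i\le p).
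\end{equation}

If $k\neq0$, then (\ref{eqn:translate}), (\ref{eqn:level}) and (\ref{eqn:bound}) give $0<Q_1(g^k\la)-Q_1(\mu)<N$, contradicting (\ref{eqn:congruence}). Hence $k=0$.

Now $Q_i(\mu)$ and $Q_i(\la)=-b_i$ both lie in $[-B,0]$, and they are congruent modulo $N>B$. So they are equal, that is, $a_ix_i^2-b_iy_i^2=-b_i$. Also $y_i\equiv1\pmod N$, and $8a_ib_i$ divides $N$. By Lemma \ref{lem:sign}, $y_i>0$.
\end{proof}

\subsection{Translates of the flat and proof of Theorem \ref{thm:main}.}\label{sec:end}
For $0<|k|<n$, Proposition \ref{prop:key} says that the sum (\ref{eqn:count}) for the vector $g^k\la$ is empty. Thus
\[\langle c_{g^k\la},[T]\rangle=0.\]
Next suppose $\mu\in\Ga\la$ and $H_\mu$ meets $F$. By (\ref{eqn:phi}), the Jacobian determinant of $\phi_\mu|_F$ is $\prod_{i\le p}(-b_iy_i)$. By Proposition \ref{prop:key} it is nonzero, with sign $(-1)^p$. So all of these intersections are transverse and have the same sign. There is at least one, since $H_\la$ meets $F$ at $t_1=\dots=t_p=0$. Thus
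\[\langle c_\la,[T]\rangle\ne0.\]
Since $g$ normalizes $\Ga$, equation (\ref{eqn:equivariant}) gives
\[\langle c_{g^k\la},\,g^j_*[T]\rangle=\langle c_{g^{k-j}\la},[T]\rangle\qquad(1\le j,k\le n).\]
This $n\times n$ matrix is a nonzero multiple of the identity. Therefore $c_{g\la},\dots,c_{g^n\la}$ are linearly independent in $H^p(Y;\Q)\cong H^p(\Ga;\Q)$, which proves Theorem \ref{thm:main}.\qed

\vspace{.1in}
{\bf Example.} Let $\Lam=\Z^4$ with the form $\operatorname{diag}(1,1,-1,-1)$. Take $e_1,e_2$ to be the first two standard basis vectors, and take $f_1=(0,0,1,1)$ and $f_2=(0,0,-1,1)$. Then $a_i=1$, $b_j=2$ and $B=d=4$. The solution $3^2-2\cdot2^2=1$ gives $g=\tau_{12}$ with $g\la=4e_1+f_1+3f_2$, so $Q_1(g\la)=14$. For $n=2$ we may take $N=32$. The off-diagonal intersections are empty because $14$ is not congruent modulo $32$ to any integer in $[-4,0]$.

\begin{rmk}
The basis, the vector $\la$ and the element $g$ do not depend on $n$. So (\ref{eqn:level}) shows that, as $N$ runs over the multiples of $8d$, the flat cycles span a subspace of $H_p(\Ga;\Q)$ of dimension at least $(\log N)/2\theta-O(1)$.
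\end{rmk}

\end{document}
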